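\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\Pos}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Jac}{Jac}

\title[Stable models of plane polynomial maps]{Algebraically stable models of plane polynomial maps in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

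\begin{abstract}
Let $f$ be a dominant polynomial self-map of the affine plane. Over the complex numbers, Favre and Jonsson proved that some iterate of $f$ is algebraically stable on a smooth compactification.

We show that this theorem fails in every characteristic $p>0$. It fails for \'etale maps defined over $\F_p$, even if all smooth projective birational models are allowed.

We also find a substitute. Some iterate is always algebraically stable on a normal $\Q$-factorial compactification. Rational singularities suffice if $f$ is separable, and they do not suffice in general.
\end{abstract}

\maketitle

\section*{Introduction}

In the 1990s, J.E. Forn\ae ss and N. Sibony drew attention to a basic difficulty in the iteration of rational maps \cite{FS}. A dominant rational self-map $f$ of a projective surface $X$ induces an operator $f_X^*$ on divisor classes, but the identity
$$
(f^n)_X^*=(f_X^*)^n,\qquad n\ge1,
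$$
may fail. If it holds, $f$ is said to be \emph{algebraically stable} on $X$, and the degree growth of $f$ is governed by one matrix. The \emph{stabilization problem} asks for a birational model on which $f$, or an iterate of $f$, is algebraically stable.

In 2001, J. Diller and C. Favre found such models for all birational surface maps \cite{DF}. For non-invertible maps they need not exist. Counterexamples were given by Favre among monomial maps \cite{Fav}, and later by R. Birkett among rational skew products \cite{Bir}.

For polynomial maps of $\C^2$, V. Guedj conjectured a positive answer \cite{Gue}. In 2011, Favre and M. Jonsson proved that an iterate of any such map is algebraically stable on a smooth compactification of $\C^2$ \cite{FJ11}. Let $\la_1=\lim(\deg f^n)^{1/n}$, and let $\la_2$ be the degree of the extension of function fields defined by $f$. Their proof studies the action of $f$ on a tree of valuations at infinity, and it has two parts:
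\begin{itemize}
\item If $\la_2<\la_1^2$, the spectral gap of \cite{BFJ} provides an attracting valuation.
\item If $\la_2=\la_1^2$, the maps are classified with the help of a Jacobian formula.
\end{itemize}

In positive characteristic the Jacobian formula is only an inequality, and it is void for inseparable maps. This obstacle was discussed, for germs, by W. Gignac and M. Ruggiero \cite[Sec.~9.10]{GR}. M. Abboud constructed the attracting valuation in any characteristic when $\la_2<\la_1^2$, and left the case $\la_2=\la_1^2$ open \cite{Abb}. Very recently, a germ in characteristic $p$ was found whose attraction rates satisfy no linear recurrence \cite[Ex.~6.1]{Att}. Such a failure concerns one way of measuring growth. In order to exclude a stable model, one has to control all birational models at once.

In this paper, we solve the stabilization problem for iterates of dominant polynomial maps of the plane in characteristic $p>0$. The answer depends on the singularities allowed on the model:
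\begin{itemize}
\item Every map has an iterate which is algebraically stable on a normal $\Q$-factorial projective compactification. This surface may be taken smooth unless $\la_2=\la_1^2$ and $\deg(f^n)/\la_1^n$ is bounded.
\item If the map is separable, the compactification may be taken with rational singularities. For every $p$ there is an inseparable map for which no model with rational singularities works.
\item For every $p$ there is a map over $\F_p$, with Jacobian determinant $1$, no iterate of which is algebraically stable on any smooth projective model.
\end{itemize}

The counterexamples act periodically on each point of a half-open segment of valuations, with periods tending to infinity at the open end. We show that, on a stable model, all divisors at infinity must lie beyond this end. A purely inseparable change of coordinates allows us to place the segment where no smooth surface can meet this condition.

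Section \ref{secTree} collects known facts on valuations at infinity, and section \ref{secAction} studies the action of $f$ on them. Stable models are constructed in sections \ref{secAttr} and \ref{secRes}. In section \ref{secObs} we find the obstruction, which is applied to explicit maps in section \ref{secEx}. The main results are Theorems \ref{positive} and \ref{negative}.

\section{Valuations at infinity}\label{secTree}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K=k(x,y)$. A \emph{model} is a normal $\Q$-factorial projective surface with function field $K$. Recall that rational surface singularities are $\Q$-factorial \cite{Lip}. A \emph{compactification} is a model containing $\A^2$ as an open subset. It is \emph{admissible} if it is obtained from $\PP^2$ by blowing up points at infinity. Algebraic stability refers to the action on $\NS(X)_\R$.

The facts recalled in this section are due to Favre and Jonsson \cite[App.~A]{FJ07}, \cite[Sec.~1, App.~A]{FJ11}. They depend only on the geometry of point blow-ups, and hold in any characteristic; see \cite[Sec.~9]{Jon} and \cite[Part~1]{Abb}.

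A semivaluation $v\colon k[x,y]\to\R\cup\{\infty\}$, trivial on $k^*$, is \emph{centered at infinity} if
$$
|v|:=-\min\{v(x),v(y)\}>0.
$$
Let $\V$ be the set of those with $|v|=1$, with the pointwise ordering and the topology of pointwise convergence. If $E$ is a prime divisor on some model and $\ord_E$ is centered at infinity, we put $b_E=|\ord_E|$ and $v_E=\ord_E/b_E$. These valuations and their positive multiples are called \emph{divisorial}. Each branch at infinity of an affine curve defines a maximal element of $\V$.

\begin{proposition}\label{tree}
The set $\V$ is a complete tree with root $v_0=-\deg$. There is a \emph{skewness} function $\al\colon\V\to[-\infty,1]$ with the following properties.
\begin{enumerate}
\item For each $v$, it is a decreasing bijection from $[v_0,v]$ onto $[\al(v),1]$. Divisorial valuations are dense in each segment. The infimum $v\wedge w$ of two incomparable elements is divisorial.
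\item If $\al(v)>-\infty$, then $v$ is a valuation. It is either divisorial, and then $\al(v)\in\Q$; or \emph{irrational}, and then $\al(v)\notin\Q$; or \emph{infinitely singular}, and then it is maximal.
\item Let $P\in k[x,y]$ be non-zero, with branches at infinity $c_i$. Then $\al(c_i)=-\infty$, and there are positive integers $m_i$ of sum $\deg P$ such that
\begin{equation}\label{poly}
v(P)=-\sum\nolimits_i m_i\,\al(v\wedge c_i),\qquad \forall\,v\in\V.
\end{equation}
\end{enumerate}
\end{proposition}

Two points $w,w'\ne v$ lie in the same \emph{direction} at $v$ if $v\notin[w,w']$.

A boundary point $\xi$ of an admissible compactification is \emph{free} if it lies on one boundary component, and \emph{satellite} if it lies on two. Let $U(\xi)\subset\V$ be the set of elements with center $\xi$. Local coordinates $z_1,z_2$ at $\xi$ will always come from the standard charts of the blow-ups, so that the local ring is $k[z_1,z_2]_{(z_1,z_2)}$.

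\begin{proposition}\label{geometry}
Let $E$ be a boundary component of an admissible compactification.
\begin{enumerate}
\item For each closed point $\xi\in E$, the set $U(\xi)$ lies in one direction at $v_E$. This gives a bijection between points and directions. If $\xi$ is free, $U(\xi)$ is the whole direction and its elements are larger than $v_E$.
\item We have $b_E^2\,\al(v_E)\in\Z$. Blowing up a free point of $E$ creates a valuation of skewness $\al(v_E)-b_E^{-2}$. Blowing up a satellite point $E\cap E'$ creates a valuation in $[v_E,v_{E'}]$.
\item Let $w\in\V$ be irrational or infinitely singular, and let $\xi_0,\xi_1,\dots$ be its centers under successive blow-ups of $\PP^2$. The sets $U(\xi_i)$ form a basis of neighbourhoods of $w$. If $w$ is infinitely singular, infinitely many $\xi_i$ are free. If $w$ is irrational, then for large $i$ the point $\xi_i$ is satellite and $w$ is monomial at $\xi_i$, with rationally independent weights.
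\end{enumerate}
\end{proposition}

Let $\cC$ be the direct limit, over all admissible compactifications, of the spaces of $\R$-divisors supported on the boundary. It carries the intersection form. For $D\in\cC$, let $v(D)$ be the value of $v$ on a local equation of $D$ at the center of $v$. This is a continuous function of $v\in\V$. We write $\pr vw=\al(v\wedge w)$ for $v,w\in\V$, and extend this pairing to positive multiples by homogeneity.

\begin{proposition}\label{divisors}
For each divisorial $v$ there is a unique $Z_v\in\cC$ such that $Z_v\cdot D=v(D)$ for all $D\in\cC$. It satisfies $w(Z_v)=\pr vw$ for all $w\in\V$, and it is nef if $\pr vv\ge0$.

Every nef $D\in\cC$ is a non-negative combination of divisors $Z_v$. In particular, $w\mapsto w(D)$ is then non-increasing on $\V$.
\end{proposition}

Finally, the \emph{thinness} $A$ is the homogeneous function given on divisorial valuations by $A(\ord_E)=1+\ord_E(dx\wedge dy)$. It extends to each segment $[v_0,v_E]$ as a continuous, strictly increasing function, which is rational exactly at the divisorial points. We have $A(v_0)=-2$.

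A logarithmic form has at most simple poles. Hence, for any divisorial $v$,
\begin{equation}\label{logform}
dx\wedge dy=\varphi\;\frac{d\varphi_1}{\varphi_1}\wedge\frac{d\varphi_2}{\varphi_2}\quad\Longrightarrow\quad A(v)\ge v(\varphi).
\end{equation}
Equality holds if $\varphi_1$ is a uniformizer of $v$ and $\varphi_2$ is a unit with separating residue.

\section{The action of a polynomial map}\label{secAction}

Let $f\colon\A^2\to\A^2$ be a dominant polynomial map, and denote $e=\la_2=[K\colon f^*K]$. We put $f_*v(P)=v(P\circ f)$, and $Fv=f_*v/|f_*v|$ whenever $|f_*v|>0$. The pull-back $f^*\colon\cC\to\cC$ preserves nef divisors and satisfies
$$
f^*D\cdot f^*D'=e\,D\cdot D',\qquad v(f^*D)=f_*v(D).
$$

Consider the subtree $\Pos=\{v\in\V\mid\al(v)>0\}$. For $v,w\in\Pos$, define
$$
C(v,w)=\frac{\pr vw}{\sqrt{\pr vv\pr ww}},\qquad \rho(v,w)=2\log C(v,w).
$$
Thus, $\rho$ is the tree metric attached to the parameter $-\log\al$. It is complete, because $\V$ is a complete tree. We have
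\begin{equation}\label{meet}
|\log\al(v\wedge c)-\log\al(w\wedge c)|\le\rho(v,w),\qquad\forall\,c\in\V.
\end{equation}
By (\ref{poly}), convergence for $\rho$ implies convergence in $\V$.

This metric is the analogue at infinity of the angular distance of \cite{GR}. We derive its contraction properties from the Hodge index theorem, in the spirit of \cite{BFJ}.

\begin{lemma}\label{hodge}
Let $v,w\in\V$ be both divisorial of non-negative skewness, or both in $\Pos$. Then, $f_*v$ and $f_*w$ are centered at infinity. Denote $B(v,w)=\pr{f_*v}{f_*w}-e\pr vw$.
\begin{enumerate}
\item We have $B(v,v)\ge0$ and $B(v,w)^2\le B(v,v)B(w,w)$. If $v$ is divisorial and $B(v,v)=0$, then $f^*Z_{f_*v}=eZ_v$.
\item For $v\in\Pos$, let $J(v)=\pr{f_*v}{f_*v}/(e\pr vv)\ge1$. Then $F(\Pos)\subset\Pos$, and
$$
C(Fv,Fw)-1\le\frac{C(v,w)-1}{\sqrt{J(v)J(w)}},\qquad\forall\,v,w\in\Pos.
$$
In particular, $F$ does not increase $\rho$.
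\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $v,w$ are divisorial, and let $L$ be the line at infinity. Since $Z_v^2\ge0$ and $(f^*L)^2>0$, the Hodge index theorem gives
$$
0\ne Z_v\cdot f^*L=\max\{0,|f_*v|\}.
$$
Thus, $f_*v$ is centered at infinity. It is divisorial because $K/f^*K$ is finite.

The divisor $N_v=Z_v-e^{-1}f^*Z_{f_*v}$ is orthogonal to $f^*\cC$. Hence,
$$
N_v\cdot N_w=N_v\cdot Z_w=-B(v,w)/e.
$$
Item (1) follows, since the intersection form is negative definite on $(f^*L)^\perp$.

If $v,w\in\Pos$, write $J=J(v)$ and $J'=J(w)$. By item (1),
$$
\sqrt{JJ'}\;C(Fv,Fw)\le C(v,w)+\sqrt{(J-1)(J'-1)}\le C(v,w)-1+\sqrt{JJ'}.
$$
This proves item (2).

An arbitrary $v\in\Pos$ is a $\rho$-limit of divisorial valuations $v_i$, and the $Fv_i$ have a $\rho$-limit $v'\in\Pos$. From $|f_*v_i|^2\ge e\,\al(v_i)$ we get $|f_*v|>0$, and then $Fv=v'$. All the inequalities pass to the limit.
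\end{proof}

\begin{lemma}\label{ray}
Suppose that $F$ has no fixed point in $\Pos$. Then, there is $w\in\V$ with $\al(w)=0$ such that $Fs\ge s$ for all $s\in[v_0,w)$, and $\al(F^nv\wedge w)\to0$ for all $v\in\Pos$.
\end{lemma}

\begin{proof}
Suppose $Fv\ge v$, and let $v'$ be the midpoint of $[v,Fv]$. Any $s\in[v_0,v']$ satisfies $s\le Fv$ and $\rho(Fs,Fv)\le\rho(s,v)\le\rho(s,Fv)$. This forces $Fs\ge s$.

Put $s_0=v_0$, and let $s_{i+1}$ be the midpoint of $[s_i,Fs_i]$. This sequence increases. Let $w$ be its supremum. If $\al(w)>0$, then $\rho(s_i,Fs_i)=2\rho(s_i,s_{i+1})\to0$ and $w$ is fixed. Hence $\al(w)=0$, and $Fs\ge s$ on $[v_0,w)$.

Define $\beta(v)=\rho(v,s)-\rho(v_0,s)$ for $v\in\Pos$, where $s\in[v\wedge w,w)$ is arbitrary. For $s$ close to $w$ we have $s\in[Fv,Fs]$, so that $\rho(Fv,s)\le\rho(Fv,Fs)\le\rho(v,s)$. Thus, $\beta(Fv)\le\beta(v)$.

This inequality is strict for every $s\in[v_0,w)$. Otherwise, $s'=Fs\wedge w$ is the midpoint of $[s,Fs]$. Since $Fs'>s'$ and $\beta(Fs')\le\beta(s')$, we have $Fs'\wedge w>s'$. Then $\rho(Fs',Fs)>\rho(s',Fs)=\rho(s',s)$, against Lemma \ref{hodge}.

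Fix $b\in[v_0,w)$, and let $\varepsilon>0$ be the minimum of $\beta-\beta\circ F$ on $[v_0,b]$. If $v\in\Pos$ and $s=v\wedge w\le b$, then
$$
\beta(v)\ge\beta(b),\qquad \beta(Fv)\le\beta(Fs)+\rho(v,s)\le\beta(v)-\varepsilon.
$$
Since $\beta$ does not increase along orbits, each orbit meets the set $\{v\wedge w\le b\}$ only finitely many times.
\end{proof}

\begin{proposition}\label{alternative}
At least one of the following cases occurs.

\emph{Resonant case.} There is $w\in\Pos$ such that $f_*w=\sqrt e\,w$.

\emph{Attracting case.} There is $w\in\V$ with $\al(w)\ge0$ and $f_*w=\la w$ for some $\la>0$, such that $Fs\ge s$ for all $s\in[v_0,w)$. Moreover, $F^nv\to w$ for every $v\in\Pos$, and for every divisorial $v$ with $\al(v)=0$ and $Fv\ne v$.
\end{proposition}

\begin{proof}
Assume that we are not in the resonant case. If $F$ has a fixed point $w\in\Pos$, then $J(w)>1$. By Lemma \ref{hodge}, $\rho(F^nv,w)\to0$ for all $v\in\Pos$. Also, for $s<w$ the inequality $\rho(Fs,w)\le\rho(s,w)$ gives $Fs\ge s$.

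Otherwise, take $w$ as in Lemma \ref{ray}. If $\al(v)\ge0$, then
\begin{equation}\label{end}
|\al(v\wedge c)-\al(w\wedge c)|\le\al(v\wedge w),\qquad\forall\,c\in\V,
\end{equation}
because $v\wedge c$ and $w\wedge c$ are either equal, or both at least $v\wedge w$. By (\ref{poly}), $F^nv\to w$ for all $v\in\Pos$. Hence $\la:=|f_*w|=\lim\deg(f^{n+1})/\deg(f^n)\ge1$, and $f_*w=\la w$ by continuity.

In both situations, it remains to treat a divisorial $v$ with $\al(v)=0$ whose orbit does not converge to $w$. This orbit never enters $\Pos$, so that $B(F^nv,F^nv)=0$ for all $n$. By Lemma \ref{hodge}, $\pr{f^n_*v}{f^n_*s}=e^n\pr vs$ for every divisorial $s\in\Pos$. Applying this to $s$ and to $f_*s$, we get
$$
\frac{\pr v{f_*s}}{\pr vs}=|f_*(F^ns)|\;\frac{\al(F^nv\wedge F^{n+1}s)}{\al(F^nv\wedge F^ns)}.
$$
The first factor tends to $\la$. If $w\in\Pos$, the second factor tends to $1$ by (\ref{meet}). If $\al(w)=0$, then (\ref{end}) provides $b<w$ such that $F^nv\wedge w\le b$ for infinitely many $n$. For all large such $n$, both infima are equal to $F^nv\wedge w$.

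Therefore, $s(f^*Z_v)=\la\,s(Z_v)$. Letting $s$ increase to $v$, we find $\pr v{f_*v}=0$. Since $\al(v)=\al(Fv)=0$, this means that $Fv=v$.
\end{proof}

\section{Stable models in the attracting case}\label{secAttr}

We follow the plan of \cite[Secs.~3, 4]{FJ11}, but we impose no condition on the thinness and use no normal forms. For $\la_2<\la_1^2$, the local dynamics at $w$ is also studied in \cite{Abb}.

Call an admissible compactification \emph{non-negative} if $\al(v_E)\ge0$ for all its boundary components. By Proposition \ref{geometry}, this property is preserved by blowing up a satellite point. It is also preserved by blowing up the center of a valuation $v$ with $\al(v)\ge0$. In fact, if this center is a free point of $E$, then $v>v_E$, so that $\al(v_E)\ge b_E^{-2}$.

\begin{lemma}\label{criterion}
Let $X$ be non-negative. Suppose that, for each boundary component $E$, the map $f\colon X\dashrightarrow X$ is regular at the center of $F^nv_E$ for all large $n$. Then, some iterate of $f$ is algebraically stable on $X$.
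\end{lemma}

\begin{proof}
For large $m$, the map $g=f^m$ is regular at the center of $g^j_*\ord_E$ for all $E$ and all $j\ge1$. Hence, for any boundary divisor $D$ on $X$,
$$
(g^{j+1}_*\ord_E)(D)=(g^j_*\ord_E)(g_X^*D).
$$
These are the coefficients of $E$ in $(g^{j+1})^*_XD$ and in $(g^j)_X^*g_X^*D$. The lemma follows, since the boundary components generate $\NS(X)$.
\end{proof}

\begin{proposition}\label{smooth}
In the attracting case, some iterate of $f$ is algebraically stable on an admissible compactification.
\end{proposition}

\begin{proof}
On a non-negative compactification, the orbit of each $v_E$ is constant or converges to $w$. Constant orbits satisfy the condition of Lemma \ref{criterion}. We deal with the others according to the type of $w$.

If $w$ is not divisorial, we blow up its centers $\xi_i$. It suffices to find $i$ such that $f_*$ maps the divisorial valuations centered at $\xi_i$ to valuations centered at $\xi_i$, because then $f$ is regular at $\xi_i$.\medskip

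\noindent{\bf Case $w$ infinitely singular.} By (\ref{poly}), $|f_*v|=\la$ on a neighbourhood of $w$. Take a free point $\xi_i\in E$ such that $U(\xi_i)=\{v\mid v\wedge w>v_E\}$ lies in this neighbourhood. For a divisorial $v\in U(\xi_i)$, choose a divisorial $s\in(v_E,v\wedge w)$. Since $f^*Z_s$ is nef,
$$
\la\,\al(Fv\wedge s)=v(f^*Z_s)\le s(f^*Z_s)=\la\,\al(Fs\wedge s)=\la\,\al(s).
$$
Thus $Fv\ge s$, and $Fv\in U(\xi_i)$.\medskip

\noindent{\bf Case $w$ irrational.} Let $z_1,z_2$ be coordinates at a satellite center in which $w$ is monomial, and write $\mathbf v=(v(z_1),v(z_2))$. Each $z_j\circ f$ is a Laurent monomial times a unit of $w$, whose residue lies in $k^*$. Hence, there is an integer matrix $\mathsf M$ such that $f_*$ acts as $\mathbf v\mapsto\mathsf M\mathbf v$ on all valuations near $w$.

The vector $\mathbf w$ is an eigenvector of irrational slope, with eigenvalue $\la$. The valuations $f^n_*v_0$ give integer vectors whose directions converge to that of $\mathbf w$. Hence, the other eigenvalue satisfies $|\la'|<\la$. After replacing $f$ with $f^2$, we have $0\le\la'<\la$.

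For large $i$, a valuation is centered at $\xi_i$ if and only if $\mathbf v$ lies in a certain open convex cone, and these cones shrink to the ray of $\mathbf w$. On a small cone, $\mathsf M\mathbf v-\la'\mathbf v$ is a positive multiple of $\mathbf w$. Thus, $\mathsf M$ preserves the cone.\medskip

\noindent{\bf Case $w$ divisorial.} Blow up the centers of $w$ until we reach a surface $X_0$ on which $w=v_E$. The map $f$ induces a non-constant morphism $h\colon E\to E$. After passing to an iterate, we may assume that every $h$-periodic indeterminacy point of $f$ on $E$ is fixed by $h$.

Consider a divisorial $v$ with $\al(v)\ge0$, whose orbit converges to $w$ without reaching it. On a resolution of $f$, the center of $F^nv$ lies on $E$ for large $n$, because $F^nv(E)\to w(E)>0$. Hence, the centers on $X_0$ eventually form an orbit of $h$. Let $\Sigma\subset E$ be the finite set of indeterminacy points at which some such sequence of centers becomes stationary.

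Take $\xi\in\Sigma$, with coordinates $z,t$ such that $E=\{z=0\}$. After $N$ blow-ups at $\xi$ along $E$, the corresponding point of $E$ has coordinates $z/t^N,\,t$. The union of its local rings $\mathcal O_N$ is the ring of the rank two valuation attached to $\xi\in E$. Thus,
$$
z\circ f=z^\la t^b\,\varepsilon_1,\qquad t\circ f=t^\mu\,\varepsilon_2,
$$
where $b\in\Z$, $\mu\ge1$, and $\varepsilon_1,\varepsilon_2\in\mathcal O_N^*$ for large $N$.

Along an orbit converging to $w$ with center $\xi$, the ratios $r_n=F^nv(z)/F^nv(t)$ tend to infinity, and eventually $r_{n+1}=(\la r_n+b)/\mu$. This is possible only if $(\la-\mu)N+b>0$ for all large $N$. For such $N$, both $t\circ f$ and
$$
(z/t^N)\circ f=(z/t^N)^\la\,t^{(\la-\mu)N+b}\,\varepsilon_1\varepsilon_2^{-N}
$$
lie in the maximal ideal of $\mathcal O_N$. Hence, $f$ is regular at the new point.

Perform these blow-ups at all $\xi\in\Sigma$. The resulting surface $X$ is non-negative. A sequence of centers as above either leaves every finite set, or becomes stationary at a point of $\Sigma$, or ends in a cycle along which $f$ was already regular on $X_0$. Thus, Lemma \ref{criterion} applies to $X$.
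\end{proof}

\section{Stable models in the resonant case}\label{secRes}

Suppose that $w\in\Pos$ satisfies $f_*w=\la w$ with $\la^2=e$. Then $B(w,w)=0$, and Lemma \ref{hodge} shows that
\begin{equation}\label{invariance}
\pr{f^n_*v}w=\la^n\pr vw,\qquad\forall\,v\in\Pos,\quad n\ge0.
\end{equation}
For $v=v_0$ we obtain $\la^n\le\deg(f^n)\le\la^n/\al(w)$. In particular, $\la=\la_1$.

\begin{lemma}\label{fixeddiv}
There is a divisorial $s\in\Pos$ such that $f^2_*s=es$. If $f$ is separable, we may take $A(s)\le0$.
\end{lemma}

\begin{proof}
Let $g=f^2$ and $G=F^2$, so that $g_*w=ew$. Suppose that $w$ is not divisorial, and let $P$ be a component of $g$. By (\ref{poly}), there are $a,b\in\Q$ such that $-v(P)=a+b\,\al(v)$ for all $v\in[v_0,w]$ close to $w$. If $w$ is infinitely singular, then $b=0$. If $w$ is irrational and $-w(P)=e$, then $b=0$ too.

Thus, $|g_*s|=e$ for a divisorial $s<w$ close to $w$. By (\ref{invariance}), $Gs\wedge w=s$. Since $\rho(Gs,w)\le\rho(s,w)$, we get $Gs=s$.

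Suppose now that $f$ is separable. For a divisorial $v\in\Pos$, choose an expression (\ref{logform}) giving equality for $g_*v$, and pull it back by $g$. This yields
$$
A(g_*v)\le A(v)+v(\Jac g)\le A(v),
$$
the last inequality by (\ref{poly}). If $A(s)>0$, let $s'\in[v_0,s]$ be the divisorial valuation with $A(s')=0$. Then $A(Gs')\le0$, so that $s'\in[Gs',s]$. Since $\rho(Gs',s)\le\rho(s',s)$, we have $Gs'=s'$. By (\ref{invariance}), $g_*s'=es'$.
\end{proof}

We shall use a theorem of S. Keel \cite[Thm.~0.2]{Keel}: a nef line bundle on a projective variety in characteristic $p$ is semiample if its restriction to its exceptional locus, with the reduced structure, is semiample. For a nef and big bundle on a surface, this locus is the union of the curves on which it has degree zero.

\begin{proposition}\label{contraction}
Let $s=v_E$ be as in Lemma \ref{fixeddiv}. There is a compactification $X$ with boundary $E$ to which $f^2$ extends as an endomorphism. If $A(s)\le0$, then $X$ has rational singularities.
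\end{proposition}

\begin{proof}
Take an admissible compactification $Y$ containing $E$. The divisor $Z_s$ is rational, nef and big, and its coefficient $\pr s{\ord_{E'}}$ along each boundary component $E'$ is positive. Hence, the curves orthogonal to $Z_s$ are exactly the boundary components other than $E$.

These curves form trees of smooth rational curves with normal crossings, on which every numerically trivial line bundle is trivial. By Keel's theorem, $Z_s$ is semiample. It defines a contraction $\pi\colon Y\to X$ of these curves onto a normal projective surface. The class group of $X$ is generated by $E$, so that $X$ is $\Q$-factorial.

The divisor $Z_s$ is the pull-back of an ample class on $X$, and $(f^2)^*Z_s=eZ_s$ by Lemma \ref{hodge}. Therefore, on a resolution of $f^2\colon X\dashrightarrow X$, every curve contracted to the source is contracted to the target. Thus, $f^2$ is a morphism.

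Since $Y$ is a smooth rational surface, the Leray spectral sequence and Serre duality give
$$
H^0(X,R^1\pi_*\mathcal O_Y)\simeq H^2(X,\mathcal O_X)\simeq H^0(X,\omega_X)^\vee.
$$
A non-zero section of $\omega_X$ is a form $P\,dx\wedge dy$, with $P\in k[x,y]$, having no pole along $E$. If $A(s)\le0$ there is no such form, because $s(P)\le0$.
\end{proof}

An endomorphism is algebraically stable. Hence, Propositions \ref{alternative}, \ref{smooth} and \ref{contraction} prove our first main result.

\begin{theorem}\label{positive}
Let $f$ be a dominant polynomial self-map of $\A^2$ over an algebraically closed field of characteristic $p>0$. At least one of the following statements holds.
\begin{enumerate}
\item Some iterate of $f$ is algebraically stable on a smooth compactification.
\item We have $\la_2=\la_1^2$, the sequence $\deg(f^n)/\la_1^n$ is bounded, and $f^2$ extends to an endomorphism of a normal $\Q$-factorial projective compactification with irreducible boundary. If $f$ is separable, this surface may be chosen with rational singularities.
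\end{enumerate}
\end{theorem}

\section{An obstruction to algebraic stability}\label{secObs}

In this section, we assume that $k$ is uncountable.

\begin{definition}
A segment $[u,w]\subset\Pos$, with $u<w$, is a \emph{limit segment} of $f$ if $w$ is a divisorial fixed point of $F$, every point of $(u,w]$ is periodic, and $u$ is not periodic.
\end{definition}

Let us fix a limit segment, and write $f_*w=\la w$. The distance to $w$ does not increase under $F$, so it is constant along each cycle. By Lemma \ref{hodge}, $J=1$ at $w$ and at every periodic point. In particular, $\la^2=e$ and (\ref{invariance}) holds.

For $n\ge1$, the set of fixed points of $F^n$ in $\Pos$ is closed and convex. Hence, it meets $[u,w]$ in a segment $[s_n,w]$ with $s_n>u$.

\begin{lemma}\label{branching}
For all $s\in(u,s_n)$, we have $F^ns\wedge w=s_n$.
\end{lemma}

\begin{proof}
Since $\rho(F^ns,w)=\rho(s,w)$, the map $F^n$ is an isometry from $[w,s]$ onto $[w,F^ns]$. Therefore, $[w,F^ns]\cap[w,v_0]$ is the set of fixed points of $F^n$ in $[w,s]$.
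\end{proof}

Let $\mathcal N$ be the direct limit of the spaces $\NS(Y)_\R$ over all smooth models $Y$, as in \cite{BFJ}. It contains $\cC$ and the divisor classes of every model. On $\mathcal N$, the operator $f^*$ multiplies the intersection form by $e$, and $(f^n)^*=(f^*)^n$.

\begin{lemma}\label{ergodic}
Take $H\in\mathcal N$, and suppose that the sequence $(f^n)^*H\cdot H$ satisfies a linear recurrence. Then, there is $n_0\ge1$ such that
$$
H\cdot Z_{f^n_*s}=\la^n\,H\cdot Z_s
$$
for every periodic divisorial $s\in\Pos$ and every positive multiple $n$ of $n_0$.
\end{lemma}

\begin{proof}
Let $T=\la^{-1}f^*$. By Lemma \ref{hodge}, every periodic divisorial $s$ satisfies
\begin{equation}\label{TZ}
T^nZ_{f^n_*s}=\la^nZ_s,\qquad n\ge0.
\end{equation}
If $F^ms=s$, then $f^m_*s=\la^ms$ by (\ref{invariance}), so that $T^mZ_s=Z_s$. In particular, $TZ_w=Z_w$. Thus, $T$ is an isometry for the form
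$$
(D,D')=2\,(D\cdot Z_w)(D'\cdot Z_w)/Z_w^2-D\cdot D',
$$
which is positive definite by the Hodge index theorem. We pass to the complex Hilbert space completion.

For $|\zeta|=1$, let $H_\zeta$ be the orthogonal projection of $H$ onto $\ker(T-\zeta)$. By von Neumann's mean ergodic theorem,
$$
\lim_{n\to\infty}\frac1n\sum\nolimits_{i<n}\zeta^{-i}(T^iH,H)=\|H_\zeta\|^2.
$$
By hypothesis, the series $\sum_i(T^iH,H)z^i$ is a rational function. It has a pole at $\zeta^{-1}$ whenever $H_\zeta\ne0$, so this happens for finitely many $\zeta$. Choose $n_0$ such that $\zeta^{n_0}=1$ for all roots of unity among them.

Let $Z$ be a periodic vector of $T$, and let $n_0\mid n$. Then $T^nZ-Z$ is a sum of eigenvectors whose eigenvalues are roots of unity with $\zeta^n\ne1$. Hence, it is orthogonal to $H$ and to $Z_w$, so that $H\cdot T^nZ=H\cdot Z$. It remains to take $Z=Z_{f^n_*s}$ and apply (\ref{TZ}).
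\end{proof}

\begin{proposition}\label{obstruction}
Suppose that some iterate of $f$ is algebraically stable on a model $X$. Then, every prime divisor $E$ of $X$ which is centered at infinity satisfies $v_E>u$.
\end{proposition}

\begin{proof}
Since $[u,w]$ is a limit segment of every iterate, we may assume that $f$ itself is algebraically stable. Let $H$ be a very ample divisor on $X$. By the Cayley--Hamilton theorem for $f_X^*$, Lemma \ref{ergodic} applies to $H$.

Let $P\in k[x,y]$ be the equation of a very general member of $|H|$, and let $c_i$ be its branches at infinity. Given a divisorial $v$, take a smooth model $Y$ dominating $X$ and $\PP^2$, on which the center of $v$ is a curve. The pull-back of $|H|$ to $Y$ has no base points, so its general member is the strict transform of the affine curve. Intersecting $\operatorname{div}_Y(P)$ with $Z_v$, we get
\begin{equation}\label{HP}
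H\cdot Z_v=-v(P).
\end{equation}
We may assume that (\ref{HP}) holds for the countably many divisorial points of $(u,w]$ and their iterates.

Suppose that $v_E\wedge w\le u$, and take $Y$ as above for $v=v_E$. The general member meets $E$, and it avoids the points of $E$ corresponding to the directions of $v_0$ and of $w$. Hence, some branch satisfies $c_i\wedge w=v_E\wedge w\le u$.

Choose a multiple $n$ of $n_0$ so divisible that $s_n<c_i\wedge w$ whenever $c_i\wedge w>u$. Take a divisorial $s\in(u,s_n)$. By Lemma \ref{ergodic} and (\ref{HP}), we have $f^n_*s(P)=\la^ns(P)$. Divide this equality by (\ref{invariance}). By (\ref{poly}) and Lemma \ref{branching},
$$
\sum\nolimits_im_i\,\frac{\al(F^ns\wedge c_i)}{\al(s_n)}=\sum\nolimits_im_i\,\frac{\al(s\wedge c_i)}{\al(s)}.
$$
If $c_i\wedge w>u$, both fractions are equal to $1$. If $c_i\wedge w\le u$, both numerators are equal to $\al(c_i\wedge w)>0$, and the left fraction is strictly larger. Since there is a branch of the second kind, we get a contradiction. Therefore, $v_E\ge v_E\wedge w>u$.
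\end{proof}

\section{Polynomial maps without smooth stable models}\label{secEx}

\subsection{A segment of augmented valuations}
Take $a\in\{2,3\}$ prime to $p$, and a power $Q\ge8$ of $p$. Denote
$$
\Phi=y^Q-x^a,\qquad \theta=x^{1/Q},\qquad \eta=y-\theta^a=\Phi^{1/Q}.
$$
The rings $\F_p[x,y]\subset\F_p[\theta,\eta]$ have the same perfect closure $\mathcal R$.

For $0<\tau<a$, let $\delta_\tau$ be the weighted degree on $k[\theta,\eta]$ with $\delta_\tau(\theta)=1$ and $\delta_\tau(\eta)=\tau$. The restriction $\nu_\tau$ of $-\delta_\tau/Q$ to $k[x,y]$ belongs to $\V$. It is an augmentation, in the sense of MacLane \cite{ML}, of a monomial valuation by the key polynomial $\Phi$.

The valuations $\nu_\tau$ lie below the unique branch at infinity of $\Phi$, which is obtained by setting $\eta=0$. By (\ref{poly}), $\al(\nu_\tau)=\tau/Q$. Hence, they form a segment in $\Pos$, they increase as $\tau$ decreases, and $\nu_\tau$ is divisorial for $\tau\in\Q$. Moreover,
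\begin{equation}\label{beyond}
v\in\V,\quad v\ge\nu_\tau\quad\Longrightarrow\quad v(x)=-1,\quad v(y)=-a/Q,\quad v(\Phi)\ge-\tau.
\end{equation}
In fact, $v(y)\ge-a/Q>-1$ gives $v(x)=-1$, and then $v(\Phi)>v(x^a)$ gives $v(y^Q)=v(x^a)$.

\subsection{Construction of the maps}
Let $q>2$ be a power of $p$, and put $\ell=q-1$. Take a positive $r\in\Z[1/p]$, and let $\kappa\in p^\Z$ be such that $r/\kappa$ is an integer prime to $p$. Denote
$$
\tau_0=1/r,\qquad \tau_1=1/(r-\kappa/\ell).
$$
Consider the injective endomorphism $\sigma$ of $\mathcal R$ determined by
$$
\sigma(\eta)=\left(\eta\,(1+\eta)^{\ell}\right)^{1/q},\qquad \sigma(\theta-\eta^r)=\theta-\eta^r.
$$
If $\eta=t^\ell$, the first formula reads $\sigma(\eta)=(t+t^{1/q})^\ell$. Thus, it comes from a quotient of an additive polynomial, a standard type of map in characteristic $p$ (see \cite{BCH}). Its iterates are controlled by Lucas' theorem, as in \cite[Ex.~6.1]{Att}.

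Let $M>2$ be a power of $p$ such that $\sigma(x)^{M/p}$ and $\sigma(y)^{M/p}$ belong to $\F_p[x,y]$. For $\epsilon\in\{0,1\}$, define
\begin{equation}\label{map}
f=\left(\sigma(x)^M+\epsilon x,\ \sigma(y)^M+\epsilon y\right).
\end{equation}
This polynomial map is dominant. For $\epsilon=1$, its Jacobian matrix is the identity.

\begin{lemma}\label{limit}
Suppose that $\tau_1<a$. If $\epsilon=1$, suppose moreover that
\begin{equation}\label{small}
(a-1+1/M)\,r<1-1/\ell.
\end{equation}
Then, $[\nu_{\tau_1},\nu_{\tau_0}]$ is a limit segment of $f$.
\end{lemma}

\begin{proof}
Fix $\tau\in[\tau_0,\tau_1]$, so that $1\le r\tau\le2$. Extend the valuation $-\delta_\tau$ to a valuation $-\delta$ on an algebraic closure of $K$, and choose $t$ with $t^\ell=\eta$. Since $\ell r/\kappa$ is prime to $p$, the binomial theorem shows that
\begin{equation}\label{binomial}
\delta(b)<\delta(t')=\tau/\ell\quad\Longrightarrow\quad\delta\left((t'+b)^{\ell r}-(t')^{\ell r}\right)=\tau/\tau_1+\kappa\,\delta(b).
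\end{equation}

Put $T_0=t$ and $T_{n+1}=T_n+T_n^{1/q}$, so that $T_n=\sum_i\binom ni\,t^{q^{-i}}$. For $n\ge1$, let $N$ be the largest power of $p$ dividing $n$. By Lucas' theorem,
\begin{equation}\label{lucas}
\delta(T_n-t)=q^{-N}\tau/\ell.
\end{equation}

Let $x_n,y_n,\theta_n,\eta_n$ be the $M^n$-th roots of the pull-backs of $x,y,\theta,\eta$ by $f^n$. We claim that there are elements $t_n$ such that
\begin{equation}\label{claim}
\eta_n=t_n^\ell,\qquad\delta(t_n-T_n)<0,\qquad\delta\left((\theta_n-\eta_n^r)-(\theta-\eta^r)\right)<1.
\end{equation}

This is clear for $n=0$. Assume it for $n$, and let $\theta',\eta'$ be the values of $\sigma(\theta),\sigma(\eta)$ at the point $(x_n,y_n)$. With $t'=t_n+t_n^{1/q}$, we have
$$
\eta'=(t')^\ell,\qquad\delta(t'-T_{n+1})<0,\qquad\theta'-(\eta')^r=\theta_n-\eta_n^r.
$$
Since all coefficients lie in $\F_p$, equation (\ref{map}) gives
$$
\theta_{n+1}=\theta'+\epsilon\,\theta_n^{1/M},\qquad\eta_{n+1}=\eta'+\epsilon\,y_n^{1/M}+(\theta')^a-\theta_{n+1}^a.
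$$
If $\epsilon=0$, we may take $t_{n+1}=t'$.

Suppose $\epsilon=1$. We have $\delta(\theta_n),\,\delta(\theta')\le r\tau$. Also, $\delta(y_n)\le ar\tau$, because $ar>1$. By (\ref{small}),
$$
\delta(\eta_{n+1}-\eta')\le(a-1+1/M)\,r\tau<\tau-\tau/\ell.
$$
Since $p\nmid\ell$, there is an $\ell$-th root $t_{n+1}$ of $\eta_{n+1}$ with $\delta(t_{n+1}-t')<0$. By (\ref{binomial}), $\delta(\eta_{n+1}^r-(\eta')^r)<1$. Finally, $\delta(\theta_{n+1}-\theta')\le2/M<1$. This proves the claim.

By (\ref{binomial}), (\ref{lucas}) and (\ref{claim}), for $n\ge1$ we have $\delta(\eta_n-\eta)<\tau$ and
$$
\delta\left(\theta_n-\theta-(\eta_n^r-\eta^r)\right)<1,\qquad d_n:=\delta(\eta_n^r-\eta^r)=\tau/\tau_1+\kappa\,q^{-N}\tau/\ell.
$$

If $d_n<1$, then $\theta_n,\eta_n$ have the same initial forms as $\theta,\eta$, so that $f^n_*\nu_\tau=M^n\nu_\tau$. This happens for $\tau=\tau_0$ and $n=1$. It also happens for any $\tau<\tau_1$, if $n$ is a large power of $p$.

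If $\tau=\tau_1$, then $d_n>1$ for all $n\ge1$, so that $\delta(\theta_n)>1$ and $\delta(\eta_n)=\tau$. Comparing the values on $x$ and $\Phi$, we see that $f^n_*\nu_\tau$ is not proportional to $\nu_\tau$.
\end{proof}

\subsection{Divisors of a smooth model}
The next lemma exhibits a configuration of curves which cannot be contracted on a smooth surface. In the language of \cite{Spi}, it is not sandwiched. We use the familiar method of embedding its intersection lattice into a diagonal lattice.

\begin{lemma}\label{lattice}
Let $0<\tau<a-3/4$. Every smooth model has a prime divisor $E$, centered at infinity, such that $v_E\not\ge\nu_\tau$.
\end{lemma}

\begin{proof}
Compactify $\A^2$ by the weighted projective plane $\PP(1,Q,a)$, where $x,y$ have weights $Q,a$. Let $Y_0$ be its minimal resolution. The boundary of $Y_0$ consists of the strict transform $E_0$ of the curve at infinity, and two Hirzebruch--Jung chains of determinants $Q$ and $a$. Denote the curves of these chains by $C_j$.

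The integer $E_0^2$ has the form $1/(aQ)-i/Q-i'/a$, with $0<i<Q$ and $0<i'<a$. Hence, $E_0^2=-1$.

The chain of determinant $Q$ has at least two curves, because $a\not\equiv1\bmod Q$. A curve of square $-b$ in it belongs to a subchain of determinant at least $2b-1$, so that $b\le(Q+1)/2$. In the other chain, $b\le a$. Therefore, with $m=\lfloor3Q/4\rfloor\ge6$, we have
\begin{equation}\label{short}
-C_j^2<m,\qquad\forall\,j.
\end{equation}

Let $z$ be a Laurent monomial in $x,y$ of weight $-1$, and let $z'=\Phi/x^a$. These are coordinates at the point where the curve $\Phi=0$ meets $E_0=\{z=0\}$. Blow up this point $m$ times along $z'=0$. We get a surface $Y$ with a chain $E_0,\dots,E_m$, in which $E_0,\dots,E_{m-1}$ have square $-2$. Let $\Gamma$ be the union of $E_0,\dots,E_{m-1}$ and the $C_j$.

If $v\ge\nu_\tau$, then (\ref{beyond}) gives $v(z)=1/Q$ and $v(z')>3/4\ge m\,v(z)$. Thus, the center of $v$ on $Y$ is the origin of the chart $(z,z'/z^m)$, which is not on $\Gamma$.

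Suppose that a smooth model $X$ contradicts the lemma. Then, no prime divisor of $X$ has its center in $\Gamma$. Let $W$ be a smooth model dominating $X$ and $Y$. The total transforms of the components of $\Gamma$ lie in the kernel $\Lambda$ of $\NS(W)\to\NS(X)$. Since $W\to X$ is a sequence of point blow-ups, $\Lambda$ has an orthogonal basis of vectors $\mathbf e_i$ of square $-1$.

The vectors of square $-2$ are the $\pm\mathbf e_i\pm\mathbf e_j$. After permuting the basis and changing signs, we have
$$
E_i=\mathbf e_i-\mathbf e_{i+1},\qquad0\le i<m.
$$
In fact, on choosing these vectors in order, the only other possibility is $E_2=-\mathbf e_0-\mathbf e_1$. It is excluded because $E_3\cdot E_0$ and $E_3\cdot E_2$ have different parity.

Each $C_j$ is orthogonal to $E_1,\dots,E_{m-1}$, so it has equal coordinates along $\mathbf e_1,\dots,\mathbf e_m$. By (\ref{short}), these coordinates vanish. Hence, $\mathbf e_0\cdot C_j=E_0\cdot C_j$.

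Thus, $\mathbf e_0$ and the $C_j$ have the same intersection matrix as the boundary of $Y_0$. This is impossible, because $\Lambda$ is negative definite and that boundary supports a divisor of positive square.
\end{proof}

We may now show that the singularities in Theorem \ref{positive} cannot be avoided.

\begin{theorem}\label{negative}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item There is a polynomial self-map of $\A^2$ over $\F_p$, with Jacobian determinant $1$, no iterate of which is algebraically stable on any smooth projective birational model over $k$.
\item There is a dominant polynomial self-map of $\A^2$ over $\F_p$, no iterate of which is algebraically stable on any projective birational model over $k$ with rational singularities.
\end{enumerate}
\end{theorem}

\begin{proof}
Algebraic stability, smoothness and rational singularities are preserved by extension of algebraically closed fields. Hence, we may assume that $k$ is uncountable.

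For item (1), take $\epsilon=1$ and choose $r\in\Z[1/p]$ with $a-1<1/r<a-3/4$. For large $q$ we have $\tau_1<a-3/4$ and $(a-1)r<1-1/\ell$. Then (\ref{small}) holds for large $M$. Suppose that an iterate of the map (\ref{map}) is algebraically stable on a model $X$. By Lemma \ref{limit} and Proposition \ref{obstruction}, every prime divisor $E$ of $X$ centered at infinity satisfies $v_E>\nu_{\tau_1}$. By Lemma \ref{lattice}, $X$ is not smooth.

For item (2), take $\epsilon=0$, $r=3$, and $q$ so large that $\tau_1<1/2$. Again, if an iterate is algebraically stable on $X$, every prime divisor $E$ of $X$ centered at infinity satisfies $v_E>\nu_{\tau_1}$. We have
$$
dx\wedge dy=-\frac{\Phi\,y}{a\,x^{a-1}}\;\frac{d\Phi}\Phi\wedge\frac{dy}y.
$$
By (\ref{logform}) and (\ref{beyond}),
$$
A(v_E)\ge a-1-\tau_1-a/Q>1-1/2-3/8>0.
$$
Thus, $dx\wedge dy$ has no pole along $E$. It has no pole along the divisors centered in $\A^2$ either. Hence, $H^0(X,\omega_X)\ne0$, and $H^2(X,\mathcal O_X)\ne0$ by duality. Since $X$ is a rational surface, its singularities are not all rational.
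\end{proof}

\end{document}
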